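# Exact unitary states of cosmic acceleration in Lovelock quantum gravity of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves the Schrödinger equation of the flat Friedmann universe with dust and a cosmological constant in Lovelock gravity of arbitrary order and dimension. The equation follows from the action and is nonlocal. We show that it is equivalent to a Coulomb problem with one channel for each Lovelock vacuum. We prove that the Hamiltonian is essentially self-adjoint, and we construct a complete set of hypergeometric states and the exact scattering matrix. For positive couplings, every state orthogonal to at most finitely many bound states bounces into de Sitter expansion. The Gauss–Bonnet amplitude is a ratio of Gauss functions. For a resummed infinite tower of couplings, we obtain the exact probability that inflation ends in late-time acceleration.

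## 1 Introduction

Lovelock gravity [1] is the most general metric theory with second-order field equations. Its Friedmann equation equates the density to a polynomial in the squared Hubble parameter [2]. Quantization is difficult because the momenta are polynomials of high degree in the velocities [3]. In [4] this difficulty is avoided by adding a squared scalar curvature term, which changes the theory. In Einstein gravity, by contrast, the flat universe with a dust clock [5] is solvable. It has a unitary bounce [6,7] and Coulomb wave functions [8].

Bousder, Riadsolh, El Belkacemi and Ez-Zahraouy [9] proposed hypergeometric states for cosmic acceleration in Lovelock gravity, and the article [10] studies related equations for black holes. The equation of [9] is postulated, by inserting the Lovelock density into the Schrödinger equation of a galaxy. It is solved by parabolic cylinder functions for the flat five-dimensional Gauss–Bonnet case, with the potential neglected. Self-adjointness and completeness are not examined.

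The closest work is that of Martínez Pérez and Ramírez Romero, on theories with a Friedmann equation of the same form. In [11] they introduced the canonical pair used below. They observed that the Wheeler–DeWitt equation is in general integro-differential, and solved the flat case without matter. In [12] they added a fluid at zero cosmological constant and treated the position representation by the WKB method. They also integrated a first-order equation in the momentum representation. That equation does not impose positivity of the volume, and its wave packets in [12] have a time-dependent norm.

Our aim is to solve the nonlocal equation itself, on the half-line of positive volume, with matter and without approximation. To our knowledge this has not been done beyond Einstein gravity. The Laplace method that we use comes from solvable multistate models of atomic physics [13], and the Jost matrix formalism is standard [14].

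Section 2 derives the Hamiltonian, and Section 3 turns the Lovelock vacua into scattering channels. Section 4 constructs the states and gives the main result. Section 5 treats late-time acceleration and inflation, and Section 6 concludes. The longer proofs are in the appendices. We set $c=\hbar=1$.

## 2 Lovelock cosmology with dust

Consider a flat $(D+1)$-dimensional universe with compact sections of volume $v=a^D$, lapse $N$ and Hubble parameter $H=\dot v/(DNv)$. The Friedmann equation of order $K\le D/2$ is [2]

$$P(H^2)=\rho,\qquad P(X)=\sum_{n=1}^K g_nX^n-\rho_\Lambda . \tag{2.1}$$

Here $g_1=D(D-1)/16\pi G_N$, $\rho_\Lambda=\Lambda/8\pi G_N$, and the $g_n$ are the rescaled couplings, written $g_n^2$ in [9]. For dust of mass $M$ and proper time $T$, the reduced action is

$$\int dt\,\big[M\dot T-N\big(v\,\ell(H)+M\big)\big],\qquad \ell(H)=\rho_\Lambda+\sum_n\frac{g_nH^{2n}}{2n-1}. \tag{2.2}$$

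Since $H\ell'-\ell=P(H^2)$, the lapse constraint is $M=vP(H^2)$. The momentum is $p_v=-\ell'(H)/D$, and $\ell''=2P'(H^2)$. Hence $p_v\,dv=-H\,dy$ up to an exact form, where

$$y=\frac2D\,vP'(H^2). \tag{2.3}$$

Up to normalization, $(y,H)$ is the pair of [11,12]. In the gauge $T=t$ the action becomes $-\int(H\dot y-M)\,dt$, and its overall sign only conjugates the wave function. The Hamiltonian in cosmic time is therefore

$$M=\frac D2\,y\,R(H^2),\qquad R=\frac{P}{P'} . \tag{2.4}$$

Infinite towers of curvature terms give Friedmann equations of the same form with non-polynomial $P$ [15,16]. We include the rational ones by assuming only the following.

**Assumption (A).** $P$ is a real rational function with $P(0)\neq0,\infty$. Its poles on $(0,\infty)$ are simple, and $P'>0$ at all other points of $[0,\infty)$.

This holds for every Lovelock theory with $g_n\ge0$ and $\Lambda\ne0$. Under (A), positive volume means $y>0$. The function $R$ has no pole on $[0,\infty)$, and $|R|$ grows at least linearly.

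## 3 Lovelock vacua as quantum channels

We represent $H^2$ by $L=-d^2/dy^2$ on $L^2(\mathbb R_+,dy)$ with the Dirichlet condition. The sine transform $\phi\mapsto\tilde\phi(H)$ turns $L$ into multiplication by $X=H^2$. The Schrödinger equation is

$$i\partial_t\phi=\frac D2\,\mathcal M\phi,\qquad \mathcal M=yR(L),\qquad \phi\in\mathcal H=L^2(\mathbb R_+,dy/y). \tag{3.1}$$

This is unitarily equivalent to the symmetric ordering $\sqrt y\,R(L)\sqrt y$ on $L^2(dy)$. The ordering and the Dirichlet condition define the quantum model. A spectral value $m$ of $\mathcal M$ corresponds to the mass $M=Dm/2$.

We take the domain $\mathcal D=\{\phi\in\operatorname{Dom}R(L):\ yR(L)\phi\in\mathcal H\}$. It contains $C_c^\infty(0,\infty)$, and it lies in $\mathcal H$ because $\operatorname{Dom}L\subset\mathcal H$. The operator is real, and it is symmetric since $\langle\chi,\mathcal M\phi\rangle=\int\bar\chi\,R(L)\phi\,dy$.

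Let $X_1,\dots,X_J$ be the distinct zeros and poles of $P$, with orders $n_j$ counted negatively at poles. The zeros are the constant-curvature vacua of the theory, including the complex ones. The solution rests on the identity

$$\frac1{R(X)}=\sum_{j=1}^J\frac{n_j}{X-X_j}. \tag{3.2}$$

It says that the inverse Hamiltonian is a sum of inverse Einstein Hamiltonians.

Write $X_j=-k_j^2$ and list the positive $X_j$ first.

- For $j\le r$ we have $X_j=H_j^2$ with $H_j>0$, and $n_j=\pm1$. We choose $k_j=-in_jH_j$ and call the channel *open*.
- For $j>r$ we choose $\operatorname{Re}k_j>0$ and call the channel *closed*.

Lovelock gravity with $g_n\geq0$ has $r=1$ if $\Lambda>0$, and $r=0$ if $\Lambda<0$.

For $z\in\mathbb C$ and $\chi\in C_c^\infty(0,\infty)$, consider the differential system

$$-\phi_j''+k_j^2\phi_j=\frac{z\phi+\chi}{y},\qquad \phi=\sum_{j}n_j\phi_j . \tag{3.3}$$

We write $\boldsymbol\phi$ for the vector $(\phi_j)$ and call $\phi$ its *sum*. Suppose that all $\phi_j\in\operatorname{Dom}L$, and let $h$ be the common right-hand side. Then $\tilde\phi_j=\tilde h/(X-X_j)$, so (3.2) gives $R\tilde\phi=\tilde h$. Thus

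$$\phi\in\mathcal D,\qquad(\mathcal M-z)\phi=\chi,\qquad \tilde\phi_j=\frac{R\,\tilde\phi}{X-X_j}. \tag{3.4}$$

For $\chi=0$ the system conserves the Wronskian

$$[\boldsymbol\phi,\boldsymbol\psi]=\sum_jn_j(\phi_j\psi_j'-\phi_j'\psi_j).$$

A nonzero homogeneous solution has a nonzero sum. Otherwise the $\phi_j$ would be linearly dependent solutions of $\phi_j''=k_j^2\phi_j$ with distinct $k_j^2$.

## 4 Hypergeometric states at every order

Set $\sigma_j=n_jz/2k_j$ and

$$w(p)=\prod_{j=1}^J\Big(\frac{p-k_j}{p+k_j}\Big)^{-\sigma_j},\qquad \frac{w'}{w}=-z\sum_j\frac{n_j}{p^2-k_j^2}. \tag{4.1}$$

Take a ray from $k_\mu$ to infinity with direction $|\arg(p-k_\mu)|<\pi/2$, avoiding the other points $\pm k_j$. Let $w_\mu$ be the multiple of $w$, continued along this ray, for which $(p-k_\mu)^{\sigma_\mu}w_\mu\to1$ at $k_\mu$. We define $\mathbf f^\mu$ by

$$f^\mu_j(y)=\frac{2k_\mu}{\Gamma(-\sigma_\mu)}\int_{k_\mu}^\infty\frac{e^{-py}\,w_\mu(p)}{p^2-k_j^2}\,dp . \tag{4.2}$$

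For $\operatorname{Re}\sigma_\mu<0$, Eq. (4.1) and one integration by parts give

$$\frac zy\sum_jn_jf^\mu_j=-\frac{2k_\mu}{\Gamma(-\sigma_\mu)}\int_{k_\mu}^\infty e^{-py}w_\mu\,dp=\Big(-\frac{d^2}{dy^2}+k_l^2\Big)f^\mu_l$$

for every $l$. Hence $\mathbf f^\mu$ solves (3.3) with $\chi=0$.

Near $x=p-k_\mu=0$, the integrand is $x^{-\sigma_\mu-1}$ times a holomorphic function. Termwise integration produces simple poles at $\sigma_\mu=0,1,\dots$, which $1/\Gamma(-\sigma_\mu)$ cancels. Therefore $\mathbf f^\mu$ is entire in $z$.

Apart from $e^{-py}$, the integrand is $O(p^{-2})$ at infinity. So $\mathbf f^\mu$ is continuous at $y=0$, with derivative $O(|\ln y|)$. For $y\to\infty$, Watson's lemma gives

$$f^\mu_j=e^{-k_\mu y}y^{\sigma_\mu}\big(\delta_{\mu j}+O(1/y)\big). \tag{4.3}$$

This holds locally uniformly in $z$ and may be differentiated. The $\mathbf f^\mu$ are linearly independent for every $z$: in a vanishing combination, examine component $\mu$ for a term of largest size as $y\to\infty$.

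Eq. (4.1) is unchanged by $k_\mu\to-k_\mu$. For an open channel, this replacement in (4.2) defines a second solution $\mathbf f^{-\mu}$. Evaluating the Wronskians at infinity for real $z$, and continuing in $z$, we find

$$[\mathbf f^\mu,\mathbf f^\nu]=0,\qquad[\mathbf f^{-\mu},\mathbf f^\nu]=2iH_\mu\delta_{\mu\nu}. \tag{4.4}$$

Let $F(y)$ be the matrix with columns $\mathbf f^1,\dots,\mathbf f^J$, and put $\Delta(z)=\det F(0)$. This function is entire and $\Delta(0)=1$, so its set $Z$ of real zeros is discrete.

With $u=(p-k_\mu)/(p+k_\mu)$ and $\varrho_l=(k_l-k_\mu)/(k_l+k_\mu)$, we have

$$w_\mu=(2k_\mu u)^{-\sigma_\mu}\prod_{l\ne\mu}\Big(\frac{1-\varrho_lu}{1-u/\varrho_l}\Big)^{\sigma_l}. \tag{4.5}$$

The entries of $F(0)$ are thus Euler integrals of Lauricella's hypergeometric function $F_D$ in $2J-2$ variables, and (4.2) is a confluent integral of the same type. For Einstein gravity it is a Whittaker function.

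For $z=m\in\mathbb R\setminus Z$ and $\mu\le r$, define the stationary states

$$\boldsymbol\psi^\mu=\mathbf f^{-\mu}-F(y)F(0)^{-1}\mathbf f^{-\mu}(0),\qquad \Psi^\mu_m=\frac{1}{\sqrt{4\pi H_\mu}}\sum_jn_j\psi^\mu_j . \tag{4.6}$$

By (4.3), they behave at large $y$ as

$$\Psi^\mu_m=E^-_\mu-\sum_{\nu\le r}S_{\nu\mu}E^+_\nu+O(1/y), \tag{4.7}$$

where

$$E_\nu^\pm=\frac{n_\nu}{\sqrt{4\pi H_\nu}}\,e^{\pm in_\nu H_\nu y}\,y^{\pm im/2H_\nu},\qquad S_{\nu\mu}(m)=\sqrt{\frac{H_\nu}{H_\mu}}\,\big(F(0)^{-1}\mathbf f^{-\mu}(0)\big)_\nu . \tag{4.8}$$

These states give the full solution of the quantum problem (see Appendices A and B).

**Main result.** *Under Assumption (A):*

1. *$\mathcal M$ is essentially self-adjoint on $\mathcal D$.*
2. *Its eigenvalues are exactly the points of $Z$. The eigenfunctions are the sums of the solutions $F(y)\mathbf c$ with $F(0)\mathbf c=0$, and they decay exponentially.*
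3. *The map $(\mathcal U\phi)_\mu(m)=\int\overline{\Psi^\mu_m}\,\phi\,dy/y$ is unitary from the orthogonal complement of the eigenfunctions onto $L^2(\mathbb R;\mathbb C^r)$. It turns $\mathcal M$ into multiplication by $m$. The matrix $S(m)$ is unitary.*
4. *If $P$ is a polynomial and $\Lambda>0$, the eigenfunctions span a finite-dimensional space. For Gauss–Bonnet gravity with $g_2>0$ there are none.*

## 5 Late-time acceleration and inflation

### 5.1 Any Lovelock order

Let $\phi_0$ be a normalized state orthogonal to the eigenfunctions. Put $A^-=\mathcal U\phi_0$ and $A^+=-SA^-$, and define

$$b^\pm_\nu(\xi)=\frac{n_\nu}{\sqrt{4\pi H_\nu}}\int A^\pm_\nu(m)\,e^{\pm im\xi/2H_\nu}\,dm .$$

Plancherel's theorem gives $\|b_\nu^\pm\|=\|A_\nu^\pm\|$.

Suppose first that $A^-\in C_c^\infty(\mathbb R\setminus Z)$. Then $\phi_t=\sum_\mu\int A^-_\mu e^{-imDt/2}\Psi^\mu_m\,dm$. Subtract from $\Psi^\mu_m$ the leading terms of (4.7), restricted to $y>1$. The remainder is $O(\min(y,1/y))$. Its contribution tends to zero in $\mathcal H$ by the Riemann–Lebesgue lemma and dominated convergence.

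The leading terms give packets translated rigidly in $\ln y$. The restriction to $y>1$ removes, in the limit, those moving towards $\ln y=-\infty$. Hence

$$\Big\|\phi_t-\sum_{\nu\le r}e^{\pm in_\nu H_\nu y}\,b_\nu^\pm\big(\ln y-DH_\nu|t|\big)\Big\|\to0\qquad(t\to\pm\infty). \tag{5.1}$$

By density, (5.1) holds for every such $\phi_0$. Since $H=-i\partial_y$ on these waves, channel $\nu$ has $H=-n_\nu H_\nu$ in the past and $H=n_\nu H_\nu$ in the future.

For Lovelock gravity with $\Lambda>0$ we have $r=n_1=1$. **The universe therefore passes from de Sitter contraction to de Sitter expansion with probability one.** Every classical contracting solution with $M>0$ ends instead in a singularity.

The acceleration can also be read from the volume. Let $\hat v$ be the Friedrichs extension of $\frac D2\,yP'(L)^{-1}$ from $C_c^\infty$. Put $c_0=D/(2P'(H_1^2))$, and define the unitary maps $T_sb=e^{\pm iH_1y}b(\ln y-s)$.

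For $b\in C_c^\infty(\mathbb R)$, let $b_s=T_s^{-1}P'(L)T_sb/P'(H_1^2)$. Each derivative falling on $b$ costs a factor $O(e^{-s})$, so $b_s\to b$ as $s\to\infty$. Moreover,

$$e^{-s}T_s^{-1}\hat v\,T_s\,b_s=c_0e^\xi b .$$

This is graph convergence on a core, so $e^{-s}T_s^{-1}\hat vT_s\to c_0e^\xi$ in the strong resolvent sense. By (5.1), the distribution of $e^{-DH_1|t|}\hat v$ converges to that of $c_0e^\xi$, where $\xi$ has density $|b_1^\pm|^2$. The scale factor thus grows as $e^{H_1|t|}$.

### 5.2 Gauss–Bonnet gravity

For the two-channel models of this subsection and the next, the determinant reduces to a Gauss function (see Appendix C):

$$\Delta(k_1,k_2)=\frac{(2k_1)^{-\sigma_1}(2k_2)^{-\sigma_2}}{\Gamma(1-\sigma_1-\sigma_2)}\;{}_2F_1\big(-\sigma_1,-\sigma_2;1-\sigma_1-\sigma_2;\varrho^2\big),\qquad \varrho=\frac{k_2-k_1}{k_2+k_1}. \tag{5.2}$$

Cramer's rule in (4.8) gives $S_{11}=\Delta(-k_1,k_2)/\Delta(k_1,k_2)$.

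Take $P=g_1(X+\alpha X^2)-\rho_\Lambda$ with $\alpha,\rho_\Lambda>0$, in any $D\ge4$. Then $k_2=(H_1^2+1/\alpha)^{1/2}$. With $\eta=m/2H_1$, $\sigma_2=m/2k_2$ and $\tan\theta=H_1/k_2$, the bounce amplitude is

$$S(m)=(2H_1)^{2i\eta}\,\frac{\Gamma(1-\sigma_2-i\eta)}{\Gamma(1-\sigma_2+i\eta)}\;\frac{{}_2F_1(i\eta,-\sigma_2;1-\sigma_2+i\eta;e^{-4i\theta})}{{}_2F_1(-i\eta,-\sigma_2;1-\sigma_2-i\eta;e^{4i\theta})}. \tag{5.3}$$

The coupling enters through the anti-de Sitter vacuum $X_2=-k_2^2$, which no flat classical solution reaches. As $\alpha\to0$ we have $\sigma_2\to0$, and (5.3) becomes the Coulomb phase of Einstein gravity.

### 5.3 From inflation to late-time acceleration

The geometric tower $g_n=g_1H_2^{2-2n}$ [16] sums to

$$P=\frac{g_1X}{1-X/H_2^2}-\rho_\Lambda,\qquad R=\frac{(X-H_1^2)(H_2^2-X)}{H_2^2-H_1^2},$$

with $0<H_1<H_2$ when $\rho_\Lambda>0$. We use this rational function for all $X$. No classical orbit with $M>0$ enters the region $X>H_2^2$. The expanding orbits run from inflation at $H=H_2$ to late-time acceleration at $H=H_1$.

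Both channels are open, with $n_1=1$ and $n_2=-1$. By (5.1), a universe that inflates in the past enters through channel 2. It leaves either through channel 1, with $H=H_1$, or through channel 2, recollapsing with $H=-H_2$.

By unitarity, the probability of recollapse is $\mathcal R=|S_{22}|^2=|S_{11}|^2$. Put $\eta_j=m/2H_j$ and $\zeta=(H_2-H_1)^2/(H_2+H_1)^2$. Eq. (5.2) and $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ give

$$\mathcal R=\frac{(\eta_1+\eta_2)\sinh\pi(\eta_1-\eta_2)}{(\eta_1-\eta_2)\sinh\pi(\eta_1+\eta_2)}\left|\frac{{}_2F_1(i\eta_1,-i\eta_2;1+i\eta_1-i\eta_2;\zeta)}{{}_2F_1(-i\eta_1,-i\eta_2;1-i\eta_1-i\eta_2;\zeta^{-1}+i0)}\right|^2. \tag{5.4}$$

**Inflation ends in late-time acceleration with probability $1-\mathcal R$**, averaged over the mass distribution of the packet. For large mass at fixed $H_1,H_2$, Appendix C shows that

$$\mathcal R=\big(1+o(1)\big)\exp\Big(-\frac{4\pi M}{DH_2}\Big). \tag{5.5}$$

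The classical history is recovered up to a tunnelling probability whose leading term does not depend on the late-time scale.

## 6 Conclusion

We have solved the flat quantum Lovelock universe with dust at every order. The vacua of the theory act as channels of one Coulomb problem, and their hypergeometric solutions form a complete set. This establishes unitary evolution and late-time acceleration, and gives the closed formulas (5.3) and (5.4). The states differ from those of [9] because the wave equation is obtained from the action.

The results concern the minisuperspace model (3.1), with its ordering and boundary condition. We have not treated spatial curvature, $\Lambda=0$, non-rational towers, theories in which $P'$ vanishes at real $H$, or the spectra of perturbations.

## Appendix A: Self-adjointness and completeness

The power series at $y=0$ gives a homogeneous matrix solution $\Phi=y\mathbb 1+O(y^2)$ of (3.3), entire in $y$ and $z$. Combinations of its columns are called *regular*, and their mutual Wronskians vanish. The Wronskians of the columns of $F$ with those of $\Phi$ form the matrix $W=F(0)^T\operatorname{diag}(n_j)$.

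Let $\mathbf n=(n_1,\dots,n_J)^T$. If $\Delta(z)\ne0$, variation of constants and (4.4) give the following solution of (3.3):

$$\mathbf G_z\chi=F(y)\,W^{-T}\!\int_0^y\Phi^T\mathbf n\,\chi\,\frac{dy'}{y'}+\Phi(y)\,W^{-1}\!\int_y^\infty F^T\mathbf n\,\chi\,\frac{dy'}{y'} . \tag{A.1}$$

It is meromorphic in $z$, regular near $y=0$, and equal to $\sum_\nu\beta_\nu\mathbf f^\nu$ for large $y$, with constants $\beta_\nu$. Denote its sum by $G_z\chi$.

**Self-adjointness.** Let $\operatorname{Im}z$ be positive and larger than every $H_\nu$. By (4.3), the components of (A.1) lie in $\operatorname{Dom}L$. By (3.4), the range of $\mathcal M-z$ then contains $C_c^\infty$. The same holds for $\bar z$ because $\mathcal M$ is real. This proves statement 1. Analytic continuation gives $G_z\chi=(\mathcal M-z)^{-1}\chi$ throughout the upper half-plane.

**Flux.** Let $z=m$ be real. Define $(\mathcal C\boldsymbol\phi)_j=\overline{\phi_{j'}}$, where $X_{j'}=\overline{X_j}$. The map $\mathcal C$ sends solutions of (3.3) to solutions with source $\bar\chi$. Suppose that $\boldsymbol\phi$ is regular near zero and equals $\sum_\nu\beta_\nu\mathbf f^\nu+\sum_{\nu\le r}\gamma_\nu\mathbf f^{-\nu}$ for large $y$. Integrating $[\mathcal C\boldsymbol\phi,\boldsymbol\phi]'=(\bar\chi\phi-\bar\phi\chi)/y$ and using (4.3), we get

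$$\operatorname{Im}\langle\chi,\phi\rangle=\sum_{\nu\le r}H_\nu\big(|\beta_\nu|^2-|\gamma_\nu|^2\big). \tag{A.2}$$

**Eigenvalues.** Suppose that $F(0)\mathbf c=0$ with $\mathbf c\ne0$. Then $F\mathbf c$ has zero Wronskian with all regular solutions. These form a maximal isotropic subspace, so $F\mathbf c$ is regular. Eq. (A.2) with $\chi=0$ forces $c_\nu=0$ for $\nu\le r$. Thus $F\mathbf c$ decays exponentially, and its sum is an eigenfunction by (3.4).

Conversely, the projection of $\chi$ on the eigenspace at $m$ is $\lim_{\epsilon\downarrow0}(-i\epsilon)G_{m+i\epsilon}\chi$. It vanishes unless (A.1) has a pole at $m$. The leading Laurent coefficient at a pole is a nonzero regular homogeneous solution of the form $F\mathbf c$. Its sum is nonzero, so the resolvent bound $1/\epsilon$ forces the pole to be simple. The projection is therefore one of the functions just found. Such $\chi$ are dense, and statement 2 follows.

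**Completeness.** Let $m\notin Z$ and $\mu\le r$, and let $\mathbf e_\mu$ be a coordinate vector. By (4.4), the solutions $\Phi W^{-1}\mathbf e_\mu$ and $(i/2H_\mu)\mathbf f^{-\mu}$ have the same Wronskians with every $\mathbf f^\nu$. They therefore differ by a combination of the $\mathbf f^\nu$. Evaluation at $y=0$ gives

$$\Phi W^{-1}\mathbf e_\mu=\frac{i}{2H_\mu}\,\boldsymbol\psi^\mu . \tag{A.3}$$

So $\boldsymbol\psi^\mu$ is regular. Applying (A.2) to combinations of the $\boldsymbol\psi^\mu$ shows that $S$ is unitary.

In (A.1) we have $\beta_\mu=\int\mathbf n^T\Phi W^{-1}\mathbf e_\mu\,\chi\,dy/y$. Eqs. (A.2) and (A.3) now give

$$\frac1\pi\operatorname{Im}\langle\chi,(\mathcal M-m-i0)^{-1}\chi\rangle=\sum_{\mu\le r}\Big|\int\Psi^\mu_m\,\chi\,\frac{dy}y\Big|^2 .$$

The left side is unchanged by $\chi\to\bar\chi$, so it equals $|\mathcal U\chi(m)|^2$. By Stone's formula, the spectral measure of $\chi$ on $\mathbb R\setminus Z$ is $|\mathcal U\chi|^2dm$. Since $Z$ is discrete, there is no singular continuous spectrum.

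By polarization, $\mathcal U$ is isometric on the complement of the eigenfunctions and turns spectral projections into characteristic functions. If $A$ is orthogonal to its range, then $\overline{A(m)}\cdot\mathcal U\chi(m)=0$ almost everywhere, for each $\chi$. The $\Psi^\mu_m$ are continuous in $m$, and linearly independent by (4.7). Hence $A=0$, which proves statement 3.

## Appendix B: Bound states

Let $P$ be a polynomial with $\Lambda>0$, so that $r=n_1=1$. Let $\phi$ be a real normalized eigenfunction with eigenvalue $m$. The function $Q=R/(X-X_1)$ lies between two positive constants on $[0,\infty)$, and $\phi_1=Q(L)\phi$.

Multiplying the $j=1$ equation of (3.3) by $2y\phi_1'$ and integrating gives

$$\int(\phi_1'^2+X_1\phi_1^2)\,dy=2m\sum_{j\ge2}n_j\int\phi_j\phi_1'\,dy .$$

The difference $d_j=\phi_1-\phi_j$ satisfies $-d_j''=X_1\phi_1-X_j\phi_j$. Integrating this against $d_j'$ and against $e^{-k_jy}$ yields

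$$d_j'(0)^2=2(X_1-X_j)\int\phi_j\phi_1'\,dy,\qquad d_j'(0)=(X_1-X_j)\lambda_j,$$

where $\lambda_j=\int e^{-k_jy}\phi_1\,dy$. Therefore

$$\int(X+X_1)\,Q^2\tilde\phi^2\,dH=m\sum_{j\ge2}n_j(X_1-X_j)\lambda_j^2 . \tag{B.1}$$

We can write $\lambda_j=\int\chi_j\phi\,dy/y$ with $\chi_j=yQ(L)e^{-k_jy}$. This function vanishes at zero and is a finite sum of polynomials times decaying exponentials, so it belongs to $\mathcal D$. Hence $|\lambda_j|\le\|\chi_j\|$ and $|m\lambda_j|\le\|\mathcal M\chi_j\|$.

The right side of (B.1) is thus bounded independently of $m$. The left side is at least $(\inf Q)\int|R|\tilde\phi^2dH\ge(\inf Q)|m|$. So $Z$ is bounded, hence finite, and each eigenspace has dimension at most $J$.

Next, multiply equation $j$ of (3.3) by $2n_jy\phi_j'$, sum over $j$ and integrate. The right side gives $2m\int\phi\phi'dy=0$. Using (3.2) and (3.4), we obtain

$$\int\big(2XR'(X)-R\big)\,\tilde\phi^2\,dH=0 .$$

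For Gauss–Bonnet gravity,

$$(1+2\alpha X)^2(2XR'-R)=X+\alpha X^2+2\alpha^2X^3+\frac{\rho_\Lambda}{g_1}(1+6\alpha X)>0 .$$

No eigenfunction can then exist. This proves statement 4.

## Appendix C: Two channels

**Derivation of (5.2).** Here $k_1$ is imaginary, and $k_2$ is positive or imaginary. We use horizontal rays and principal branches in (4.1), with boundary values taken from $\operatorname{Re}p>0$. Then $w(\infty)=1$ and $w_\mu=C_\mu w$, where

$$C_1=(2k_1)^{-\sigma_1}(-\varrho)^{\sigma_2},\qquad C_2=(2k_2)^{-\sigma_2}\varrho^{\sigma_1}.$$

Let $I_{\mu j}=\int_{k_\mu}^\infty w\,dp/(p^2-k_j^2)$, continued analytically in $z$. Eq. (4.1) gives $n_1I_{\mu1}+n_2I_{\mu2}=-1/z$. Hence $\det I=(I_{12}-I_{22})/(n_1z)$, and

$$\Delta=\frac{4k_1k_2C_1C_2}{n_1z\,\Gamma(-\sigma_1)\Gamma(-\sigma_2)}\int_{k_1}^{k_2}\frac{w\,dp}{p^2-k_2^2}. \tag{C.1}$$

Substituting $u=\varrho x$ in (4.5), we find

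$$C_1\int_{k_1}^{k_2}\frac{w\,dp}{p^2-k_2^2}=-\frac{(2k_1)^{-\sigma_1}\varrho^{-\sigma_1}}{2k_2}\,(1-\varrho^2)\int_0^1x^{-\sigma_1}(1-x)^{-\sigma_2-1}(1-\varrho^2x)^{\sigma_2-1}dx .$$

By Euler's integral and Euler's transformation [17, Eqs. 15.6.1 and 15.8.1], the last integral multiplied by $1-\varrho^2$ equals

$$\frac{\Gamma(1-\sigma_1)\Gamma(-\sigma_2)}{\Gamma(1-\sigma_1-\sigma_2)}\;{}_2F_1(-\sigma_1,-\sigma_2;1-\sigma_1-\sigma_2;\varrho^2).$$

Since $2k_1\sigma_1=n_1z$, Eq. (5.2) follows. For $(k_1,k_2)=(-iH_1,iH_2)$ we have $\varrho>1$. The right half of the $p$-plane then maps to the upper half of the $x$-plane, so the path passes above $x=\varrho^{-2}$. This selects the value at $\varrho^2+i0$.

**Derivation of (5.5).** Let $m>0$ and write $w=e^{-m\Theta}$. The function $\Theta$ is odd and holomorphic off the cut $[-iH_2,iH_2]$. At infinity,

$$\Theta=-\kappa\,p^{-3}+O(p^{-5}),\qquad \kappa=(H_2^2-H_1^2)/3 .$$

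We integrate $w\,dp/(p^2+H_2^2)$ to infinity from four starting points:

- $I_\pm$ start at $\pm iH_1$ on the right edge of the cut.
- $I_L$ starts at $iH_1$ on the left edge.
- $I_{22}$ starts at the tip $iH_2$, as above.

Put $B=I_+-I_{22}$. Along $(iH_1,iH_2)$, the value of $w$ on the right edge is $e^{-2\pi\eta_2}$ times its value on the left edge. Therefore $B=e^{-2\pi\eta_2}(I_L-I_{22})$. The prefactor in (C.1) has the same modulus for $k_1=\pm iH_1$, so

$$\mathcal R=\frac{|B|^2}{|I_--I_++B|^2},\qquad B=\frac{I_L-I_+}{e^{2\pi\eta_2}-1}. \tag{C.2}$$

For $\operatorname{Re}p>0$ we have $\operatorname{Re}\Theta=\theta_2/2H_2-\theta_1/2H_1$, where $\theta_j$ is the angle subtended at $p$ by $[-iH_j,iH_j]$. This bounded harmonic function is negative on the positive real axis and on $(-iH_1,iH_1)$. It is a positive constant on $(iH_1,iH_2)$, and zero on $(iH_2,i\infty)$. It is also positive far out on the ray $\arg p=\pi/3$.

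Consider the component of $\{\operatorname{Re}\Theta>0\}$ in the first quadrant that contains the far part of this ray. By the maximum principle, it must reach the segment $(iH_1,iH_2)$. We can therefore take $I_+$ along a path that starts on this segment and ends on the ray, with $\operatorname{Re}\Theta$ bounded below by a positive constant on every bounded part.

The conjugate path serves for $I_-$. For $I_L$ we descend the left edge to $0$ and follow the negative real axis, where $\operatorname{Re}\Theta>0$ because $\Theta$ is odd.

The bounded parts of these paths contribute exponentially small terms. On the final ray $\arg p=\vartheta$, we rescale $p$ by $m^{1/3}$ and apply dominated convergence. Each integral is then

$$\big(e^{-i\vartheta}+o(1)\big)\,\Gamma(4/3)\,(\kappa m)^{-1/3},$$

with $\vartheta=\pm\pi/3$ for $I_\pm$ and $\vartheta=\pi$ for $I_L$. The three phases form an equilateral triangle, so $|I_L-I_+|/|I_--I_+|\to1$. Eq. (C.2) gives $\mathcal R\sim e^{-4\pi\eta_2}$, which is (5.5).
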